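\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cf}{\mathord{\mathrm{cf}}}
\newcommand{\dom}{\mathord{\mathrm{dom}}}
\newcommand{\hgt}{\mathord{\mathrm{ht}}}
\newcommand{\Col}{\mathord{\mathrm{Col}}}
\newcommand{\size}[1]{\left\vert {#1} \right\vert}
\newcommand{\seq}[1]{\langle {#1} \rangle}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}

\title[Arhangel'skii's inequality and points $G_\delta$]
{Arhangel'skii's inequality fails for spaces with points $G_\delta$}
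\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct in ZFC a regular $T_1$ space $X$ with points $G_\delta$ such that
$\size{X}>2^{L(X)}$. Hence character cannot be replaced by pseudocharacter in
Arhangel'skii's inequality, in any model of set theory.
In fact we obtain two such spaces with $e(X_0\times X_1)>2^{L(X_0)+L(X_1)}$.
On the other hand, relative to a proper class of measurable cardinals, it is
consistent that five exponentials of $L(X)$ bound the size of every regular
$T_1$ space $X$ with points $G_\delta$.
\end{abstract}
\maketitle

\section{Introduction}

Arhangel'skii \cite{Arh} proved that $\size{X}\le 2^{L(X)+\chi(X)}$ for every
Hausdorff space $X$. Here $\chi(X)$ is the character, and the \emph{Lindel\"of
degree} $L(X)$ is the least infinite $\ka$ for which open covers of $X$ always have
subcovers with at most $\ka$ members.
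The \emph{pseudocharacter} $\psi(X)$ is the least infinite $\ka$ such that each
singleton is an intersection of at most $\ka$ open sets.
The following is the general form of a problem which goes back to Arhangel'skii
(see Hodel \cite{Hodel} and Tall \cite{Tall}).

\begin{question}\label{q}
Does $\size{X}\le 2^{L(X)+\psi(X)}$ hold for all Hausdorff spaces? Does it hold at
least for regular $T_1$ spaces with points $G_\delta$?
\end{question}

A negative answer is known to be consistent.
Shelah \cite{Shelah} forced a regular Lindel\"of space with points $G_\delta$ of size
$\om_2$ together with CH, and remarked that his forcing also works for larger
Lindel\"of degrees. Gorelic \cite{Gorelic} forced such a space of size $2^{\om_1}$,
and Dow \cite{Dow} obtained one from $\diamondsuit^*$.
Usuba \cite{Usuba1} showed that CH together with either a Kurepa tree or
$\square(\om_2)$ suffices. From the same hypotheses he obtained in \cite{Usuba2} two
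such spaces with $e(X_0\times X_1)>2^\om$, where the \emph{extent} $e$ is the supremum
of the sizes of closed discrete sets.
To our knowledge, all previous counterexamples use forcing or additional axioms, so it
remained possible that Question \ref{q} has a positive answer in some model.

We show that both parts of the question have a negative answer in ZFC. The product
theorem of \cite{Usuba2} also holds outright at a suitable Lindel\"of degree.

\begin{thm}\label{thm1}
There are a cardinal $\ka<\beth_{\om_1}$ and zero-dimensional $T_1$ spaces $X_0,X_1$
with points $G_\delta$ such that $L(X_0),L(X_1)\le\ka$ and $e(X_0\times X_1)>2^\ka$.
\end{thm}

\begin{cor}
There is a regular $T_1$ space $X$ with points $G_\delta$ such that $\size{X}>2^{L(X)}$.
\end{cor}

Our $\ka$ is a strong limit cardinal of countable cofinality, and it is selected by a
theorem of Shelah's pcf theory. If uncountable pseudocharacter is allowed, there is an
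elementary example already at $\cc=2^\om$.

\begin{thm}\label{thm2}
There are zero-dimensional $T_1$ spaces $X_0,X_1$ such that
$L(X_i),\psi(X_i)\le\cc$ and $\size{X_i}=e(X_0\times X_1)=2^{2^{\cc}}$ for $i=0,1$.
\end{thm}

Under GCH the inequality fails at every uncountable cardinal.

\begin{thm}\label{thm3}
Suppose GCH. For every uncountable $\ka$ there is a zero-dimensional $T_1$ space $X$
with $L(X),\psi(X)\le\ka$ and $\size{X}>2^\ka$.
\end{thm}

One may then expect that ZFC refutes every bound by iterated exponentials as well.
For regular spaces with points $G_\delta$ this is not so.

\begin{thm}\label{thm4}
If ZFC is consistent with a proper class of measurable cardinals, then it is
consistent with ZFC and GCH that $\size{X}\le L(X)^{+5}$ for every regular $T_1$ space
$X$ with points $G_\delta$.
\end{thm}

Our examples are not Lindel\"of, and we do not decide Question \ref{q} in the case
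$L(X)=\psi(X)=\om$.

Let us outline the construction. We take the full binary tree of a height
$\theta>\ka$, label its levels by points of a space $M$ of weight $\ka$, and replace
each node of limit height $\delta$ by a subset $B_\delta$ of $M$.
This way of lowering the pseudocharacter is due to Dow \cite{Dow} and Usuba
\cite{Usuba1,Usuba2}. As in \cite{Usuba2}, we study an open cover through the nodes
whose cones have no small subcover. In \cite{Usuba2} the tree is assumed to contain no
Cantor tree, and this is where extra axioms are used. We assume nothing about the tree.
Instead we arrange that every long set of labels has a subset which accumulates at the
level of its supremum. This bounds the number of times that the bad nodes can split
along a branch. The difficulty is that each point of $M$ may be used at only few
levels, so the accumulation point has to remember the supremum.

\section{Blowing up limit nodes of a tree}

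We write ${}^AB$ for the set of functions from $A$ to $B$. Limit ordinals are nonzero.
Let $H$ be a nonempty set of ordinals without maximum. A point $r$ of a space $M$ is a
\emph{cluster point} of $\seq{r_\alpha\mid\alpha\in H}$ if
$\{\alpha\in H\mid r_\alpha\in W\}$ is cofinal in $H$ for every neighborhood $W$ of $r$.

\begin{prop}\label{prop1}
Let $\ka,\nu,\theta$ be infinite cardinals with $2^{<\nu}\le\ka$, let $M$ be a
zero-dimensional $T_1$ space of weight $\le\ka$, and let $\sigma:\theta\to M$.
Let $B_\alpha\subseteq M$ for $\alpha\le\theta$, where $B_\alpha=\emptyset$ unless
$\alpha$ is a limit. Put $B^+_\alpha=B_\alpha\cup\{\sigma(\alpha)\}$ for
$\alpha<\theta$, and suppose that:
\begin{enumerate}
\item Each $r\in M$ belongs to $B_\alpha^+$ for only finitely many $\alpha$.
\item If $\delta\le\theta$, $\cf(\delta)>\ka$, $H$ is cofinal in $\delta$, and
$r_\alpha\in B^+_\alpha$ for $\alpha\in H$, then $\seq{r_\alpha\mid\alpha\in H}$ has a
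cluster point in $B_\delta$.
\item Every $H\subseteq\theta$ of order type $\nu$ has a nonempty subset $H'$ without
maximum such that $\sigma\restriction H'$ has a cluster point in $B_{\sup H'}$.
\end{enumerate}
Then there is a zero-dimensional $T_1$ space $X$ with $L(X)\le\ka$,
$\psi(X)\le\psi(M)$, and $\size{X}\ge 2^\theta$.
\end{prop}

\begin{proof}
We begin with a space $Z$ which depends only on $M$ and $\sigma$. Its underlying set is
the disjoint union
\[
Z={}^\theta2\ \cup\ \{\seq{t,r}\mid t\in{}^\delta2\text{ for a limit }
\delta\le\theta,\ r\in M\}.
\]
Let $\pi(b)=b$ for $b\in{}^\theta2$, and $\pi(\seq{t,r})=t$. For a binary sequence $s$
of successor length $<\theta$, let $[s]=\{x\in Z\mid s\subseteq\pi(x)\}$.
For a binary sequence $t$ of length $\le\theta$ and $\alpha<\dom(t)$, let
\[
S(t,\alpha)=[(t\restriction\alpha)^\frown\seq{1-t(\alpha)}].
\]
This is the set of points which leave $t$ at $\alpha$.
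If $\delta=\dom(t)$ is a limit, $\gamma<\delta$, and $W\subseteq M$ is clopen, let
\begin{align*}
O(t,\gamma,W)={}&\bigcup\{S(t,\alpha)\mid\gamma<\alpha<\delta,\ \sigma(\alpha)\in W\}\\
&\cup\{\seq{t\restriction\beta,r}\mid\gamma<\beta\le\delta,\ \beta\text{ is a limit},\
r\in W\}.
\end{align*}
A set $U\subseteq Z$ is declared open if for each $\seq{t,r}\in U$ there are $\gamma$
and $W\ni r$ with $O(t,\gamma,W)\subseteq U$. This defines a topology, in which the
points of ${}^\theta2$ are isolated.

\begin{claim}
The sets $O(t,\gamma,W)$ are clopen, and $Z$ is a zero-dimensional $T_1$ space.
\end{claim}
\begin{proof}
Each $[s]$ is open, since $O(t,\dom(s),M)\subseteq[s]$ whenever $\seq{t,r}\in[s]$.
Let $O=O(t,\gamma,W)$. It is open, because the sets $S(t,\alpha)$ are open and
$O(t\restriction\beta,\gamma,W)\subseteq O$ for limit $\beta\in(\gamma,\dom(t)]$.

To see that $O$ is closed, let $\seq{u,q}\notin O$. If $u\not\subseteq t$, let $s$ be
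the shortest initial segment of $u$ with $s\not\subseteq t$. Then either $[s]$ is one
of the sets $S(t,\alpha)$, or $s$ properly extends $t$. In both cases $[s]$ is
contained in $O$ or disjoint from it, so it is a neighborhood of $\seq{u,q}$ missing
$O$. If $u\subseteq t$ and $\dom(u)\le\gamma$, then $O(u,0,M)$ misses $O$.
If $u\subseteq t$ and $\dom(u)>\gamma$, then $q\notin W$ and
$O(u,\gamma,M\setminus W)$ misses $O$.

Finally, the intersection of all $O(t,\gamma,W)$ with $\gamma<\dom(t)$ and $W\ni r$ is
$\{\seq{t,r}\}$. So $Z$ is $T_1$, and it has a clopen base.
\end{proof}

Our space is the subspace
\[
X={}^\theta2\cup\{\seq{t,r}\in Z\mid r\in B_{\dom(t)}\}.
\]
Clearly $\size{X}\ge2^\theta$. Let $\seq{t,r}\in X$. By (1), there is $\gamma<\dom(t)$
such that $r\notin B_\alpha^+$ whenever $\gamma<\alpha<\dom(t)$. If $\calW$ is a family
of clopen subsets of $M$ with intersection $\{r\}$, then
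$X\cap\bigcap_{W\in\calW}O(t,\gamma,W)=\{\seq{t,r}\}$. Hence $\psi(X)\le\psi(M)$.

It remains to prove $L(X)\le\ka$. Let $\calU$ be a family of open subsets of $Z$ which
covers $X$. Call $A\subseteq Z$ \emph{small} if $A\cap X$ is covered by at most $\ka$
members of $\calU$. For $b\in{}^\theta2$, let
\[
H(b)=\{\alpha<\theta\mid S(b,\alpha)\text{ is not small}\},\qquad
R(b)=Z\setminus\bigcup_{\alpha\in H(b)}S(b,\alpha).
\]

\begin{claim}\label{short}
The order type of $H(b)$ is less than $\nu$.
\end{claim}
\begin{proof}
Otherwise (3) gives $H'\subseteq H(b)$ and a cluster point $r\in B_\delta$ of
$\sigma\restriction H'$, where $\delta=\sup H'$. Since
$\seq{b\restriction\delta,r}\in X$, some $O(b\restriction\delta,\gamma,W)$ with
$r\in W$ lies in a member of $\calU$. Take $\alpha\in H'$ with $\alpha>\gamma$ and
$\sigma(\alpha)\in W$. Then $S(b,\alpha)$ lies in the same member of $\calU$, contrary
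to $\alpha\in H(b)$.
\end{proof}

\begin{claim}\label{branch}
$R(b)$ is small.
\end{claim}
\begin{proof}
For $\alpha\le\theta$, let $R_\alpha$ be the union of the following two sets:
$\{b\restriction\alpha\}\times M$ if $\alpha$ is a limit, and $S(b,\alpha)$ if
$\alpha\in\theta\setminus H(b)$. Then $R(b)=\{b\}\cup\bigcup_{\alpha\le\theta}R_\alpha$.
The subspace $\{b\restriction\alpha\}\times M$ is homeomorphic to $M$, so it has weight
$\le\ka$. Thus every $R_\alpha$ is small.

If $R(b)$ is not small, there is a least $\delta\le\theta$ such that
$\bigcup_{\alpha<\delta}R_\alpha$ is not small. Then $\cf(\delta)>\ka$.
Fix a clopen base of $M$ of size $\le\ka$. Let $\calW$ consist of those $W$ in this
base for which there is $\gamma_W<\delta$ such that $O(b\restriction\delta,\gamma_W,W)$
lies in a member of $\calU$. The open set $G=\bigcup\calW$ contains $B_\delta$.
A sequence in $M\setminus G$ has no cluster point in $B_\delta$, so by (2) we have
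$B^+_\alpha\subseteq G$ for all large $\alpha<\delta$.
Since $\cf(\delta)>\ka$, we can take $\gamma<\delta$ above all $\gamma_W$ such that
$B_\alpha^+\subseteq G$ for $\gamma<\alpha<\delta$. Then
\[
X\cap\bigcup_{\gamma<\alpha<\delta}R_\alpha\subseteq
\bigcup_{W\in\calW}O(b\restriction\delta,\gamma_W,W).
\]
The right side is small, and so is $\bigcup_{\alpha\le\gamma}R_\alpha$ by the
minimality of $\delta$. This contradicts the choice of $\delta$.
\end{proof}

\begin{claim}\label{few}
$Z$ is covered by at most $\ka$ sets of the form $R(b)$.
\end{claim}
\begin{proof}
Say that a binary sequence $s$ of length $<\theta$ \emph{splits} if neither
$[s^\frown\seq0]$ nor $[s^\frown\seq1]$ is small. Say that $b\in{}^\theta2$ is
\emph{canonical} if, whenever $b\restriction\alpha$ does not split,
\[
b(\alpha)=1\iff[(b\restriction\alpha)^\frown\seq1]\text{ is not small}.
\]
If $b$ is canonical and $b\restriction\alpha$ does not split, then $S(b,\alpha)$ is
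small. Hence $H(b)=\{\alpha\mid b\restriction\alpha\text{ splits}\}$ for canonical $b$.

Let $\bar b$ list the values $b(\alpha)$, $\alpha\in H(b)$, in the order of their
indices. It is a binary sequence of length $<\nu$ by Claim \ref{short}.
Suppose two canonical $b,b'$ first differ at $\alpha$. Then $b\restriction\alpha$
splits, so $\alpha\in H(b)\cap H(b')$, and $H(b)\cap\alpha=H(b')\cap\alpha$.
Therefore $\bar b\ne\bar{b'}$. So there are at most $2^{<\nu}\le\ka$ canonical $b$.

Given $x\in Z$, define a canonical $b$ by recursion so that $b(\alpha)=\pi(x)(\alpha)$
whenever $b\restriction\alpha$ splits and $\alpha<\dom(\pi(x))$.
Then $x\notin S(b,\alpha)$ for every $\alpha\in H(b)$, that is, $x\in R(b)$.
\end{proof}

By Claims \ref{branch} and \ref{few}, $Z$ is small. Thus $L(X)\le\ka$.
\end{proof}

Condition (2) can be secured by Bernstein's method. A space $M$ of weight $\le\ka$ has
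at most $2^\ka$ closed sets. So we can choose, by recursion, distinct points
$r_{F,\xi}\in F$ for all $\xi<2^\ka$ and all closed $F\subseteq M$ of size $2^\ka$.
This gives $2^\ka$ pairwise disjoint sets, each of which meets every closed set of size
$2^\ka$. We call such sets \emph{Bernstein sets}.

Recall that $r$ is a \emph{complete accumulation point} of an infinite set $A$ if
$\size{A\cap W}=\size{A}$ for every neighborhood $W$ of $r$. These points form a closed set.

\begin{cor}\label{cor}
Let $\ka,\nu,\theta$ be infinite cardinals with $2^{<\nu}\le\ka<\theta\le2^\ka$, let
$M$ be a zero-dimensional $T_1$ space of weight $\le\ka$, and let $\sigma:\theta\to M$
be injective. Suppose that:
\begin{enumerate}
\item[(a)] Every subset of $M$ of regular size $>\ka$ has $2^\ka$ complete accumulation
points.
\item[(b)] There are pairwise disjoint sets $C^i_\delta\subseteq M$
$(i<2,\ \delta\le\theta)$ such that, for each $i<2$, every $H\subseteq\theta$ of order
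type $\nu$ has a nonempty subset $H'$ without maximum for which $\sigma\restriction H'$
has a cluster point in $C^i_{\sup H'}$.
\end{enumerate}
Then there are zero-dimensional $T_1$ spaces $X_0,X_1$ with $L(X_i)\le\ka$,
$\psi(X_i)\le\psi(M)$, and $\size{X_i}=e(X_0\times X_1)=2^\theta$.
\end{cor}

\begin{proof}
Take pairwise disjoint Bernstein sets $P^i_\delta$ $(i<2,\ \delta\le\theta)$.
For limit $\delta\le\theta$, let $B^i_\delta=C^i_\delta$ if $\cf(\delta)\le\ka$, and
$B^i_\delta=P^i_\delta$ otherwise. For each $i$, these sets satisfy (1) and (3) of
Proposition \ref{prop1}. In checking (2), we may assume that $H$ has order type
$\cf(\delta)$. By (1), the set $\{r_\alpha\mid\alpha\in H\}$ has size $\cf(\delta)$.
By (a), it has a complete accumulation point in $P^i_\delta$, and this is a cluster
point of the sequence.

Let $X_0,X_1$ be the resulting spaces. They are subspaces of the same Hausdorff space
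$Z$, which has size $2^\theta$ because $\size{M}\le2^\ka$.
Since $B^0_\delta\cap B^1_\delta=\emptyset$ for all $\delta$, we have
$X_0\cap X_1={}^\theta2$. So the diagonal of $Z\times Z$ meets $X_0\times X_1$ in
$\{\seq{b,b}\mid b\in{}^\theta2\}$. This set is closed and consists of isolated points.
\end{proof}

For Theorem \ref{thm2} we use disjoint Bernstein sets in $\beta\om$, in the manner of
Nov\'ak \cite{Novak}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\ka=\cc$, $\nu=\om$, $\theta=2^\cc$, and $M=\beta\om$. Then $M$ has weight $\cc$,
and every infinite closed subset of $M$ has size $2^\cc$ (see \cite[Section 3.6]{Eng}).
Let $\sigma:\theta\to M$ be any injection.

Suppose $A\subseteq M$ has regular size $>\cc$. The clopen sets containing fewer than
$\size{A}$ points of $A$ together cover fewer than $\size{A}$ points of $A$.
So $A$ has infinitely many complete accumulation points, and (a) follows.
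For (b), let the $C^i_\delta$ be pairwise disjoint Bernstein sets. If $H$ has order type
$\om$, the cluster points of $\sigma\restriction H$ form a closed set containing the
infinite set $\overline{\sigma[H]}\setminus\sigma[H]$. Hence $H'=H$ works, and
Corollary \ref{cor} applies.
\end{proof}

\section{Making points $G_\delta$}

For a proper filter $D$ on a set $I$ and ordinal valued functions $f,g$ on $I$, write
$f<_Dg$ if $\{m\in I\mid f(m)<g(m)\}\in D$.

\begin{prop}\label{prop2}
Let $\ka>\om$ be a strong limit cardinal of cofinality $\om$, and let $\theta$ be a
cardinal with $\ka<\theta\le2^\ka$. Suppose that there are a proper filter $D$ on $\om$
and a $<_D$-increasing sequence $\seq{f_\alpha\mid\alpha<\theta}$ in ${}^\om\ka$.
Then there are zero-dimensional $T_1$ spaces $X_0,X_1$ with points $G_\delta$ such that
$L(X_i)\le\ka$ and $\size{X_i}=e(X_0\times X_1)=2^\theta$.
\end{prop}

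The required sequence is supplied by the following ZFC theorem.

\begin{fact}[Shelah {\cite[Chapter IX, Section 5]{ShCA}}; see also
{\cite[Section 1]{Sh898}}]\label{pcf}
There is a club of limit ordinals $\xi<\om_1$ such that $\ka=\beth_\xi$ satisfies
$\mathrm{pp}(\ka)=^+2^\ka$. In particular, for such $\ka$ and every regular
$\theta\le2^\ka$, there are regular cardinals $\la_m<\ka$ $(m<\om)$ and a proper filter
$D$ on $\om$ such that $(\prod_m\la_m,<_D)$ has true cofinality at least $\theta$.
\end{fact}

Theorem \ref{thm1} is deduced as follows. Take $\ka$ as in Fact \ref{pcf}, and let
$\theta=\cf(2^\ka)$. By K\"onig's theorem, $\theta>\ka$ and
$2^\theta=(2^\ka)^\theta>2^\ka$. Fact \ref{pcf} gives a $<_D$-increasing sequence of
length $\theta$ in ${}^\om\ka$, so Proposition \ref{prop2} yields the spaces.

We turn to the proof of Proposition \ref{prop2}. We shall apply Corollary \ref{cor} to
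the countable power of a space $E$, obtained from $\ka$ by attaching a Cantor set to
each ordinal of cofinality $\om_1$.

Let $K$ be the Cantor set, and fix distinct points $y_j\in K$ for $j<\om_1$.
For each $\zeta<\ka$ with $\cf(\zeta)=\om_1$, fix an increasing sequence
$\seq{c_\zeta(j)\mid j<\om_1}$ cofinal in $\zeta$. Define $h_\zeta:\zeta\to K$ by
$h_\zeta(\xi)=y_j$, where $j$ is least with $\xi\le c_\zeta(j)$.
Note that each fiber of $h_\zeta$ is bounded in $\zeta$. Let $E$ be the disjoint union
\[
E=\ka\cup\{\seq{\zeta,x}\mid\zeta<\ka,\ \cf(\zeta)=\om_1,\ x\in K\},
\]
and put $\hgt(\xi)=\xi$ for $\xi<\ka$ and $\hgt(\seq{\zeta,x})=\zeta$.
The points of $\ka$ are isolated. The basic neighborhoods of $\seq{\zeta,x}$ are the sets
\[
N(\zeta,\gamma,V)=(\{\zeta\}\times V)\cup
\{v\in E\mid\gamma<\hgt(v)<\zeta,\ h_\zeta(\hgt(v))\in V\},
\]
where $\gamma<\zeta$ and $V\subseteq K$ is a clopen neighborhood of $x$.

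\begin{claim}
$E$ is a zero-dimensional $T_1$ space of size and weight $\ka$ with points $G_\delta$.
\end{claim}
\begin{proof}
To see that $N=N(\zeta,\gamma,V)$ is clopen, we find for each $\seq{\eta,y}\in E$ a
basic neighborhood which is contained in $N$ or disjoint from it.
If $\eta\le\gamma$, any one will do. If $\eta>\zeta$, take $N(\eta,\zeta,K)$.
If $\eta=\zeta$, take $N$ or $N(\zeta,\gamma,K\setminus V)$.
Suppose $\gamma<\eta<\zeta$. Only countably many $c_\zeta(j)$ are below $\eta$, and
$\cf(\eta)=\om_1$. So there is $\gamma'\in[\gamma,\eta)$ such that $h_\zeta$ is constant
on $(\gamma',\eta]$, and $N(\eta,\gamma',K)$ works.

The basic neighborhoods of $\seq{\zeta,x}$ have no other point in common, so $E$ is
$T_1$. If $\gamma<\zeta$ bounds $h_\zeta^{-1}\{x\}$, then the countably many sets
$N(\zeta,\gamma,V)$ with $x\in V$ already have intersection $\{\seq{\zeta,x}\}$.
Finally, there are $\ka$ points and $\ka$ basic open sets, since $\cc<\ka$.
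\end{proof}

Let $M={}^\om E$ with the product topology. It is again a zero-dimensional $T_1$ space
of weight $\ka$ with points $G_\delta$. Let $\sigma(\alpha)=f_\alpha\in M$ and
$\nu=(2^\cc)^+$. Then $\sigma$ is injective, and $2^{<\nu}<\ka$ because $\ka$ is a strong
limit. We verify (a) and (b) of Corollary \ref{cor}. The first is a standard tree argument.

\begin{claim}
Every $A\subseteq M$ of regular size $\la>\ka$ has $2^\ka$ complete accumulation points.
\end{claim}
\begin{proof}
Let $T$ be the tree of all finite sequences from $E$ which are initial segments of $\la$
elements of $A$. Every infinite branch of $T$ is a complete accumulation point of $A$.
There are only $\ka$ finite sequences, so all but fewer than $\la$ elements of $A$ are
branches of $T$. Hence $T\neq\emptyset$, and each $s\in T$ lies on at least $\la$
branches. For infinite $\mu<\ka$ we have $\mu^\om<\ka$, so some level of $T$ contains
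more than $\mu$ extensions of $s$.

Let $\seq{\ka_n\mid n<\om}$ be an increasing sequence of infinite cardinals with limit
$\ka$. Using the last observation with $\mu=\ka_n$ at the $n$-th step, we obtain
$\prod_n\ka_n=\ka^\om=2^\ka$ branches of $T$.
\end{proof}

For (b), split $K$ into two sets $Q_0,Q_1$, each meeting every uncountable closed subset
of $K$. Say that $r\in M$ has \emph{color} $i$ if $r\notin{}^\om\ka$ and the first value
of $r$ outside $\ka$ has the form $\seq{\zeta,x}$ with $x\in Q_i$.
For $r\in M$, let
\[
\ell(r)=\{\beta<\theta\mid f_\beta<_D\hgt\circ r\}.
\]
This is an initial segment of $\theta$, so it is an ordinal $\le\theta$.
Let $C^i_\delta$ be the set of all $r\in M$ of color $i$ with $\ell(r)=\delta$.
These sets are pairwise disjoint.

\begin{claim}\label{remember}
Let $i<2$, and let $H\subseteq\theta$ have order type $\nu$. Then there is
$H'\subseteq H$ of order type $\om_1$ such that $\sigma\restriction H'$ has a cluster
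point in $C^i_{\sup H'}$.
\end{claim}
\begin{proof}
To each pair $\alpha<\beta$ from $H$ assign the two sets
$\{m\mid f_\alpha(m)<f_\beta(m)\}$ and $\{m\mid f_\alpha(m)>f_\beta(m)\}$.
By the Erd\H os--Rado theorem $(2^\cc)^+\to(\cc^+)^2_\cc$, there is $H'\subseteq H$ of
order type $\om_1$ on which this assignment is constant. The second set must be empty.
Let $a$ be the first one. Then $a\in D$, and $\seq{f_\alpha(m)\mid\alpha\in H'}$ is
strictly increasing for $m\in a$ and constant for $m\notin a$.
Let $\delta=\sup H'$ and $z(m)=\sup_{\alpha\in H'}f_\alpha(m)$.
For $m\in a$ we have $\cf(z(m))=\om_1$, and so $z(m)<\ka$.

For $m\in a$, define $g_m:H'\to K$ by $g_m(\alpha)=h_{z(m)}(f_\alpha(m))$.
Let $m_0=\min a$. The fibers of $g_{m_0}$ are countable, so its range is uncountable.
The condensation points of this range form an uncountable closed set, so we can choose
one, say $x$, in $Q_i$. Take an ultrafilter $U$ on $H'$ which contains all final
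segments of $H'$ and all sets $g_{m_0}^{-1}[V]$ with $V$ a neighborhood of $x$.
For $m\in a$, let $x_m$ be the $U$-limit of $g_m$ in the compact space $K$. Define $r\in M$ by
\[
r(m)=\seq{z(m),x_m}\ \text{ for }m\in a,\qquad r(m)=z(m)\ \text{ for }m\notin a.
\]
For each $m$, the point $r(m)$ is the $U$-limit of $\seq{f_\alpha(m)\mid\alpha\in H'}$
in $E$. Hence $r$ is the $U$-limit of $\sigma\restriction H'$, and in particular a
cluster point. It has color $i$ because $x_{m_0}=x$.

Finally we show $\ell(r)=\delta$, by the usual argument for exact upper bounds.
We have $\hgt\circ r=z$. If $\beta<\delta$, take $\alpha\in H'$ above $\beta$; then
$f_\beta<_Df_\alpha<_Dz$. Conversely, suppose $f_\beta<_Dz$. Then
$a'=\{m\in a\mid f_\beta(m)<z(m)\}$ is in $D$. Since $a'$ is countable and $H'$ has
order type $\om_1$, a single $\alpha\in H'$ satisfies $f_\beta(m)<f_\alpha(m)$ for all
$m\in a'$. Thus $f_\beta<_Df_\alpha$, and $\beta<\alpha<\delta$.
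\end{proof}

Now Corollary \ref{cor} applies. This completes the proofs of Proposition \ref{prop2}
and Theorem \ref{thm1}.

\begin{remark}\label{succ}
For every infinite $\ka$, there is a sequence of length $\ka^+$ in ${}^{\cf(\ka)}\ka$
which is increasing modulo the filter of cobounded sets. For regular $\ka$ this follows
by diagonalization. If $\ka$ is singular and $\seq{\ka_j\mid j<\cf(\ka)}$ increases to
$\ka$, it holds because any family $\{g_\xi\mid\xi<\ka\}\subseteq\prod_j\ka_j^+$ is
eventually dominated by $j\mapsto\sup_{\xi<\ka_j}(g_\xi(j)+1)$, which lies in the same
product. So the case $\theta=\ka^+$ of Proposition \ref{prop2} needs no pcf theory.
For instance, if $2^{\beth_\om}<2^{\beth_\om^+}$, then Theorem \ref{thm1} holds with
$\ka=\beth_\om$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\theta=\ka^+$, so that $2^\theta>2^\ka$. Let $D$ be the cobounded filter on
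$\cf(\ka)$, and let $\seq{f_\alpha\mid\alpha<\theta}$ be as in Remark \ref{succ}.
If $\cf(\ka)=\om$, then $\ka$ is a strong limit by GCH, and Proposition \ref{prop2} applies.

Suppose $\cf(\ka)>\om$. Let $M$ be the product of $\cf(\ka)$ copies of the ordinal space
$\ka+1$. It is compact and zero-dimensional of weight $\ka$. Let
$\sigma(\alpha)=f_\alpha$ and $B_\theta=M$. For limit $\delta<\theta$, let
$B_\delta=\{r\in M\mid\{\beta<\theta\mid f_\beta<_Dr\}=\delta\}$.
We check the hypotheses of Proposition \ref{prop1} with $\nu=\om$.
Condition (1) is clear. Condition (2) concerns only $\delta=\theta$, and holds by
compactness. For (3), let $\seq{\alpha_n\mid n<\om}$ increase to $\delta<\theta$.
Since $\cf(\ka)>\om$, there is $j_0<\cf(\ka)$ with
$f_{\alpha_n}(j)<f_{\alpha_{n+1}}(j)<f_\delta(j)$ for all $n$ and all $j\ge j_0$.
Let $r$ be a cluster point of $\seq{f_{\alpha_n}\mid n<\om}$. Then
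$f_{\alpha_n}(j)<r(j)\le f_\delta(j)$ for all $n$ and all $j\ge j_0$, so $r\in B_\delta$.
\end{proof}

\section{Bounding free sequences}

A sequence $\seq{x_\alpha\mid\alpha<\la}$ in $X$ is \emph{free} if
$\{x_\alpha\mid\alpha<\gamma\}$ and $\{x_\alpha\mid\alpha\ge\gamma\}$ have disjoint
closures for every $\gamma<\la$. Let $F(X)$ be the supremum of the sizes of free
sequences in $X$.

For cardinals $\rho<\la$, we say that $(*)_{\rho,\la}$ holds if there are a
$\la$-complete proper ideal $J$ on $\la$ containing the bounded sets, and a family
$\calD$ of subsets of $\la$ not in $J$, such that:
\begin{enumerate}
\item Every subset of $\la$ which is not in $J$ contains a member of $\calD$ modulo $J$.
\item Every sequence in $\calD$ of length $<\rho^+$ which is decreasing modulo $J$ has a
lower bound in $\calD$ modulo $J$.
\end{enumerate}
We use two known results.

\begin{fact}[Juh\'asz; see Spadaro \cite{Spadaro}]\label{free}
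Every Hausdorff space satisfies $\size{X}\le2^{L(X)+\psi(X)+F(X)}$.
\end{fact}

\begin{fact}[Galvin--Jech--Magidor \cite{GJM}; see also Foreman \cite{Foreman}]\label{ideal}
If $\la$ is measurable and $\om\le\rho<\la$, then the L\'evy collapse
$\Col(\rho^+,{<}\la)$ forces $(*)_{\rho,\la}$.
\end{fact}

\begin{prop}\label{prop3}
Suppose that $\la$ is regular, $2^{\ka^+}\le\rho$, $2^\rho<\la$, and $(*)_{\rho,\la}$
holds. Let $X$ be a regular $T_1$ space with points $G_\delta$ and $L(X)\le\ka$.
Then $X$ has no free sequence of length $\la$.
\end{prop}

\begin{proof}
Let $J$ and $\calD$ witness $(*)_{\rho,\la}$, and suppose that
$\seq{x_\alpha\mid\alpha<\la}$ is free. Let
$T=\bigcap_{\gamma<\la}\overline{\{x_\alpha\mid\alpha\ge\gamma\}}$.
For each $w\in X$, fix open neighborhoods $X=W_0(w)\supseteq W_1(w)\supseteq\cdots$ of
$w$ with $\bigcap_k\overline{W_k(w)}=\{w\}$. Put
$I(w,k)=\{\alpha<\la\mid x_\alpha\in W_k(w)\}$.

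Order the functions $p:\ka^+\to\calD$ by letting $q\le p$ if $q(i)\setminus p(i)\in J$
for all $i$. Say that $p$ \emph{captures} a function $n:\ka^+\to\om$ if there is
$w\in T$ such that $p(i)\setminus I(w,n(i))\in J$ for all $i<\ka^+$.
In that case every $q\le p$ captures $n$ as well.
There are at most $\rho$ functions $n$, and decreasing sequences of length $\le\rho$ have
lower bounds. So, treating the functions one at a time, we find $p$ such that every $n$
captured by some $q\le p$ is captured by $p$.
For each $n$ captured by $p$, fix a witness $w_n\in T$. Let $N_0\in J$ be the union of
the sets $p(i)\setminus I(w_n,n(i))$ over all such $n$ and all $i<\ka^+$.

For an ultrafilter $U$ on $\ka^+$ and $N\in J$, let $Y(U,N)$ be the set of all points of
$X$ which are the $U$-limit of some sequence $\seq{x_{\alpha_i}\mid i<\ka^+}$ with
$\alpha_i\in p(i)\setminus N$ for every $i$.

\begin{claim}
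If $U$ is countably incomplete, then $Y(U,N)=\emptyset$ for some $N\in J$.
\end{claim}
\begin{proof}
Suppose otherwise. By the completeness of $J$, any $\ka$ of the sets $Y(U,N)$ have a
common point. Since $L(X)\le\ka$, there is $w\in\bigcap_{N\in J}\overline{Y(U,N)}$.
Considering $N=\gamma$ for $\gamma<\la$, we see that $w\in T$.

Let $a_k=\{i<\ka^+\mid p(i)\cap I(w,k)\notin J\}$. Then $a_k\in U$. Indeed, if not, then
for $N=\bigcup_{i\notin a_k}(p(i)\cap I(w,k))\in J$ the set $Y(U,N)$ would be disjoint
from $W_k(w)$. Since $U$ is countably incomplete, there are sets
$\ka^+=b_0\supseteq b_1\supseteq\cdots$ in $U$ with $b_k\subseteq a_k$ and
$\bigcap_kb_k=\emptyset$. Let $n(i)$ be the largest $k$ with $i\in b_k$.
Then $p(i)\cap I(w,n(i))\notin J$ for every $i$, so some $q\le p$ captures $n$.
Hence $p$ captures $n$.

Take $z\in Y(U,N_0)$, witnessed by $\seq{\alpha_i\mid i<\ka^+}$. By the choice of $N_0$,
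we have $x_{\alpha_i}\in W_{n(i)}(w_n)\subseteq W_k(w_n)$ for all $i\in b_k$.
Therefore $z\in\bigcap_k\overline{W_k(w_n)}$, and $z=w_n\in T$.
But the $\alpha_i$ are bounded in $\la$, so $z$ is also in the closure of a proper
initial segment of the free sequence. This is impossible.
\end{proof}

There are at most $2^\rho<\la$ ultrafilters on $\ka^+$. So a single $N\in J$ satisfies
$Y(U,N)=\emptyset$ for all countably incomplete $U$. Choose distinct
$\alpha_i\in p(i)\setminus N$ for $i<\ka^+$. Since $L(X)\le\ka$, the set
$\{x_{\alpha_i}\mid i<\ka^+\}$ has a complete accumulation point $z$. Thus $z\in Y(U,N)$
for some nonprincipal $U$. The sets $\{i\mid x_{\alpha_i}\in W_k(z)\}$, $k<\om$, belong
to $U$ and have at most one common element. So $U$ is countably incomplete, contrary to
the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\rho_0=\om$, let $\rho_{\xi+1}$ be the least measurable cardinal above $\rho_\xi$,
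and take suprema at limits. Force with the class iteration, with inverse limits at all
limit ordinals, whose $\xi$-th iterand is $\Col(\rho_\xi^+,{<}\rho_{\xi+1})$ as computed
at stage $\xi$.

The first $\xi$ stages form a poset of size $<\rho_{\xi+1}$, so $\rho_{\xi+1}$ is still
measurable at stage $\xi$ by the L\'evy--Solovay theorem. The rest of the iteration from
stage $\xi$ on is $\rho_\xi^+$-closed, and so adds no sequences of length $\rho_\xi$.
It follows in the standard way that the extension satisfies ZFC, that every $\rho_\xi$
remains a cardinal, and that
\[
2^{\rho_\xi}=\rho_\xi^+,\qquad 2^{\rho_\xi^+}=\rho_\xi^{++}=\rho_{\xi+1}.
\]
Thus every infinite cardinal has the form $\rho_\xi$ or $\rho_\xi^+$, and GCH holds.
By Fact \ref{ideal}, $(*)_{\rho_\xi,\rho_{\xi+1}}$ holds at stage $\xi+1$. It is
preserved, because no sequences of length $\rho_{\xi+1}$ are added afterwards.

In the extension, let $X$ be a regular $T_1$ space with points $G_\delta$, and let
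$\ka=L(X)$. One of $\ka^{+2}$ and $\ka^{+3}$ has the form $\rho_\xi$; call it $\rho$.
Proposition \ref{prop3} with $\la=\rho^{++}$ gives $F(X)\le\rho^+$.
By Fact \ref{free}, $\size{X}\le2^{\rho^+}=\rho^{++}\le\ka^{+5}$.
\end{proof}

\begin{remark}
In this model, Proposition \ref{prop2} gives regular spaces with points $G_\delta$ and
$\size{X}\ge L(X)^{+2}$. So the exponent $5$ in Theorem \ref{thm4} cannot be lowered to
$1$, and we do not know whether it can be lowered to $2$.
The definition of the function $n$ in the proof of Proposition \ref{prop3} depends on
countable pseudocharacter. We do not know whether some finite number of exponentials of
$L(X)+\psi(X)$ can consistently bound the size of all regular $T_1$ spaces.
\end{remark}

\end{document}
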